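# Greedy String Partition Loses a Factor between $n^{0.6}$ and $n^{0.65}$, and Only a Constant with Three Copies per Letter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two strings are often compared by cutting them into the same pieces. The standard heuristic repeatedly removes a longest common substring. Chrobak, Kolman and Sgall (2005) asked whether its approximation ratio lies below, at or above $\sqrt n$, and whether it is bounded when every letter occurs at most three times. We answer both questions. The ratio is $\Omega(n^{0.6})$, even on binary strings and under every tie-breaking rule, and it is $O(n^{0.65})$; the previous exponents were $0.46$ and $0.69$. With three copies per letter the ratio is at most $61$. With four it is $\Theta(\log n)$, and with any fixed number it is polylogarithmic. The guarantees rest on the order of the greedy choices, which confines the damage inside any common substring to a prefix and a suffix.

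## 1 Introduction

In *minimum common string partition* we are given two strings of length $n$ in which each letter occurs equally often. We must cut them into the same multiset of pieces, using as few pieces as possible. The problem models genome rearrangement with duplicated genes and editing with block moves, and it is APX-hard [4]. The heuristic Greedy marks a longest common substring of the unmarked parts until nothing is left. It was proposed for edit distance with moves [7], and a close variant, greedy string tiling, is used to detect plagiarism [9]. We study how many more pieces than necessary it can produce.

**What goes wrong: matches across a boundary.** The strings

$$A=\texttt{a12}\cdot\texttt{345b}\cdot\texttt{45d}\cdot\texttt{c123},\qquad B=\texttt{c123}\cdot\texttt{45d}\cdot\texttt{345b}\cdot\texttt{a12}$$

have a common partition into four pieces. Greedy first takes `12345`, which crosses a boundary in each string, and then needs seven more pieces. The new boundaries can be crossed in turn. The approximation ratio depends on how long this cascade can last.

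**Results.** Let $k$ be the largest number of occurrences of a letter in one string. Table 1 compares our bounds with earlier ones.

1. **The ratio is above $\sqrt n$** (Theorems 4 and 5). It lies between $\Omega(n^{0.6})$ and $O(n^{0.65})$.
2. **For $k=3$ the ratio is constant** (Theorem 3).
3. **For $k=4$ it is $\Theta(\log n)$, and for fixed $k$ it is polylogarithmic** (Theorem 7).

| Regime | Earlier bounds | This paper |
|---|---|---|
| all inputs | $\Omega(n^{0.46})$ [5], $O(n^{0.69})$ [2] | $\Omega(n^{0.6})$, $O(n^{0.65})$ |
| $k=2$ | exactly $3$ [2] | – |
| $k=3$ | $O(n^{0.69})$ [2] | at most $61$ |
| $k=4$ | $\Omega(\log n)$, $O(n^{0.69})$ [2] | $\Theta(\log n)$ |
| fixed $k$ | $O(n^{0.69})$ [2] | $O((\log n)^{\lfloor\log_2k\rfloor})$ |

*Table 1. Worst-case approximation ratio of Greedy.*

**Key ideas.** Baliga, Xie and Byju [1] analyse a greedy tokenizer by conditioning on the order of its choices. The damage inside an optimal token is then described by its first and last undamaged position. We use an analogous property of Greedy, and apply it to optimal pieces and to the common substrings formed by chaining them with earlier greedy choices. The bad instances of [1] make greedy commit a string across an optimal boundary. Ours repeat a similar step on the boundaries it creates.

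**Prior work.** Chrobak, Kolman and Sgall [2] proved the bounds attributed to them in Table 1, together with a lower bound of $\Omega(n^{0.43})$. They left open the comparison with $\sqrt n$ and the case $k=3$. Kaplan and Shafrir [5] raised the lower exponent to $0.46$. We know of no later improvement on either side. Other algorithms achieve ratios $O(\log n\log^*n)$ [3] and $O(k)$ [6].

**What is new.** Maintaining a reference partition of the unmarked parts is due to [2]. We add a concave cost with an exact cancellation law, the analysis of bounded multiplicity, and a general method for turning a plan of greedy mistakes into strings that force them. With [1] we share the two resemblances above, but no theorem.

**Roadmap.** Section 2 gives the definitions and Section 3 outlines the proofs. Section 4 settles $k=3$, Section 5 states the general bounds, and Section 6 treats fixed $k$. Section 7 lists limitations. The appendices prove the theorems of Section 5.

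## 2 Model

**Matches and partitions.** A *match* $(I,J)$ consists of an interval of $A$ and an interval of $B$ that spell the same word. A *common partition* is a set of matches, its *blocks*, whose intervals partition both strings. Fix one with the minimum number $m$ of blocks.

**Greedy.** Step $t$ marks a longest match $(I_t,J_t)$ of unmarked positions, breaking ties arbitrarily. Its length is $\ell_t$, so $\ell_1\ge\ell_2\ge\cdots$. The number of steps is $G$, and the ratio is $G/m$.

The *core* of a match $(I,J)$ is the set of offsets currently unmarked in both $I$ and $J$. A step *hits* the match if it shrinks the core.

**Sites and arcs.** A *site* is a position of $A$ together with its partner in $B$ under the optimal partition. Sites are numbered along $A$. Step $t$ draws $\ell_t$ *arcs*: the $h$-th goes from the site of the $h$-th position of $I_t$ to the site of the $h$-th position of $J_t$.

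The arcs form a permutation that preserves letters, so its cycles have length at most $k$. Each arc has a *predecessor* and a *successor* on its cycle. We call arcs earlier or later according to their steps.

Let $p\to q$ be an arc, with neither $p$ nor $q$ last in its optimal block. We use two facts and their mirror images.

- **(F1)** If $p\to q$ is not the last arc of its step, the next one is $p+1\to q+1$.
- **(F2)** If $p+1\to q+1$ is an arc, it belongs to the same step. Otherwise the earlier of the two matches could have been extended.

The first and last arcs of a step are its two *ends*. An end is *early* if its cycle contains a later arc.

## 3 Technical overview

**1. Two numbers per match.** Greedy's choice is at least as long as any core, so it never falls strictly inside one. Cores therefore stay intervals, and each is hit only $O(\log n)$ times.

**2. Few copies.** It suffices to count early ends. On a cycle of maximum length, all arcs but one determine the remaining arc. For $k=3$ this stops a cascade after a bounded number of rounds. For larger $k$, each doubling of the cycle length costs one logarithm.

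**3. A concave cost.** Charge $|w|^{0.65}$ for a block $w$. A greedy step splits up to four blocks, which raises the cost, and removes material, which lowers it. Since no block is longer than the step, the decrease wins.

**4. A lasting cascade.** We plan Greedy's choices on blank strings, and then make two letters equal only when the plan requires it. This creates no unplanned long match. Five small configurations reproduce one another at smaller scales fast enough to give the exponent $0.6$.

## 4 Warm-up: a constant ratio for three copies

**Lemma 1 (History).** *Before step $t$, the core of every match is an interval of length at most $\ell_t$.*

*Proof.* Initially the core is the whole match. If it is an interval, it is an unmarked match and has length at most $\ell_t$. Then each of $I_t,J_t$ removes a prefix or a suffix of it, so an interval remains. ∎

**Lemma 2 (Early ends).** *If there are $e$ early ends, then $G\le m+2e$.*

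*Proof.* We count last arcs. If a cycle has $j\ge2$ of them, they belong to different steps, so at least $j-1\ge j/2$ are early. The same holds for first arcs. At most $m$ cycles contain the last site of an optimal block.

It remains to count the cycles $p_1\to\dots\to p_r\to p_1$ that contain no such site and whose only last arc is $p_r\to p_1$. By (F1), $p_1+1\to\dots\to p_r+1$ is a path. The arc entering this path and the arc leaving it are first arcs, and they differ by (F2). The leaving arc determines the original cycle. So these cycles inject into the first arcs that lie on cycles with at least two first arcs. ∎

**Theorem 3 (Three copies).** *If $k\le3$, then $G\le61m$.*

*Proof.* Call step $t$ *ordinary* if

- each of $I_t,J_t$ lies inside one optimal block,
- some arc of the step has an earlier predecessor, and
- some arc of the step has an earlier successor.

Other steps are *special*. At most $2(m-1)$ steps violate the first condition. Any other special step marks $\ell_t$ offsets in the core of one optimal block, and so empties that core by Lemma 1. Hence at most $3m$ steps are special.

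Let $t$ be ordinary, with arcs $p_h\to q_h$ for $1\le h\le\ell$. An earlier step is at least as long as $t$. The indices whose predecessors belong to that step therefore form a prefix or a suffix of $1,\dots,\ell$, and likewise for successors. Call an end *fresh* if neither its predecessor nor its successor is earlier.

*At most $4m$ ordinary steps have a fresh last arc.* For such a step $t$, the earlier predecessors occupy a proper prefix $1,\dots,i$. They belong to one step $s$, whose last arc is some $r\to p_i$. Similarly the earlier successors occupy a proper prefix $1,\dots,j$ and belong to one step $s'$. Exchanging $A$ and $B$ if necessary, assume $i\le j$. Let $Z$ be the cycle through $p_i\to q_i$.

If $Z$ has length two, then $s=s'$ and $i=j$. Step $s$ could then have been extended by $q_{i+1}\to p_{i+1}$, which is impossible. So $Z$ is $r\to p_i\to q_i\to r$, and $t$ is its latest step.

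We claim that $Z$ contains the last site of an optimal block or the last arc of a special step. There are at most $4m$ such cycles, and each determines $t$.

Suppose $r$ is not last in its block. If $j>i$, then (F1) gives $p_{i+1}\to q_{i+1}\to r+1$. As $k\le3$, this forces $r+1\to p_{i+1}$, and (F2) contradicts the fact that $s$ ends on $Z$. So $j=i$, and both $s$ and $s'$ end on $Z$.

Suppose both are ordinary. For $0\le h<\min(\ell_s,\ell_{s'})$ we then have
$$q_i-h\ \to\ r-h\ \to\ p_i-h .$$
This forces the arcs $p_i-h\to q_i-h$, which belong to $t$ by (F2). So all successors of the arcs of $s$, or all predecessors of the arcs of $s'$, belong to the later step $t$. That makes $s$ or $s'$ special, a contradiction. The claim follows.

Counting special steps too, there are at most $7m$ fresh last arcs. By symmetry there are at most $7m$ fresh first arcs.

*At most $8m$ ordinary steps have an early last arc that is not fresh.* The cycle of such an arc has three arcs, from steps $s<t<u$. By symmetry let the predecessor belong to $s$ and the successor to $u$. Let $h$ be the least index for which this holds, with cycle $r\to p_h\to q_h\to r$. The earlier successors form a nonempty prefix, so $h>1$.

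Suppose $r$ is not first in its block and $r\to p_h$ is not the first arc of $s$. Then $r-1\to p_{h-1}\to q_{h-1}$. This forces $q_{h-1}\to r-1$, which belongs to $u$ by (F2), contradicting the choice of $h$. So the cycle contains the first site of an optimal block or a fresh first arc. There are at most $m+7m$ such cycles, and each determines its middle step $t$.

In total at most $3m+4m+8m=15m$ last arcs are early, and the same bound holds for first arcs. Lemma 2 gives $G\le61m$. ∎

## 5 Greedy on every input

**Theorem 4 (Guarantee).** *Every run of Greedy satisfies $G\le334\,m^{0.35}n^{0.65}$.*

The proof is in Appendix A. It shows that each step lowers the minimum of $\sum|w|^{0.65}$, taken over common partitions of the unmarked parts, by at least $0.003$.

**Theorem 5 (Bad instances).** *For every large $n$ there are binary strings of length at most $n$ with $m=O(1)$ on which every run of Greedy has $G=\Omega(n^{0.6})$.*

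*Proof idea.* The step in the introduction turns four blocks into seven. It can be repeated only where two adjacent blocks have comparable lengths. We group the blocks into five kinds of gadgets, so that two gadgets of one kind turn into more gadgets within three steps. A weighted count gives the exponent. The full proof is in Appendix B.

## 6 Fixed multiplicity: one analysis for every $k$

**Lemma 6 (Few hits).** *Every match is hit at most $4\log_2n+8$ times.*

*Proof.* By Lemma 1, in a hitting step $I_t$ or $J_t$ contains the first or the last position of the core. The four cases are symmetric. Let $K_1,\dots,K_N$ be, in time order, the intervals $I_t$ that contain the first position. They are disjoint and run from left to right.

Just before $K_j$ is marked, the core meets both $K_j$ and $K_N$, so it contains all the intervals between them. Hence $|K_j|\ge\sum_{j<i<N}|K_i|$. These sums at least double as $j$ decreases, so $2^{N-2}\le n$. ∎

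**Theorem 7 (Fixed multiplicity).**

*(a) For $k\ge2$, $\;G\le4m\,\big(1+k^2(4\log_2n+8)\big)^{\lfloor\log_2k\rfloor}$.*

*(b) For $k\le4$, $\;G=O(m\log n)$.*

With the $\Omega(\log n)$ lower bound of [2], part (b) determines the order of the ratio for $k=4$.

*Proof.* For a set $\mathcal S$ of steps, a *route* is a path $p_0\to\dots\to p_j$ with $0\le j<k$ whose arcs belong to steps of $\mathcal S$. Suppose none of its sites is last in its block and none of its arcs is last in its step. Then shifting it by one gives another route, by (F1). A *band* is a maximal sequence of such shifts.

A site or an arc lies on at most $k^2$ routes, so there are at most $k^2(m+|\mathcal S|)$ bands. Each band defines a match: the $A$-positions of its final sites and the $B$-positions of its initial sites.

Let $\mathcal S_0=\emptyset$, and obtain $\mathcal S_{r+1}$ from $\mathcal S_r$ by adding every step that hits a band of $\mathcal S_r$. By Lemma 6, each round multiplies $m+|\mathcal S_r|$ by at most $1+k^2(4\log_2n+8)$.

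(a) For an arc of step $t$, let $x$ and $y$ be the numbers of consecutive earlier arcs immediately before and after it on its cycle. We claim that $\min(x,y)\le2^r-2$ implies $t\in\mathcal S_r$, for $r\ge1$.

Say $x\le2^r-2$; the other case is symmetric. The $x$ preceding arcs form a route of $\mathcal S_{r-1}$. For $r=1$ this is trivial. For $r>1$, each of those arcs has numbers $x',y'$ with $x'+y'\le x-1$, so $\min(x',y')\le2^{r-1}-2$ and induction applies. Neither the arc entering the route nor the arc leaving it is earlier than $t$. Thus the route is in the core of its band before step $t$, and step $t$ removes it. This proves the claim.

An early end has $x+y\le k-2$, so its step lies in $\mathcal S_r$ for $r=\lfloor\log_2k\rfloor$. Now apply Lemma 2.

(b) The bands of $\mathcal S_0$ are the optimal blocks, so $|\mathcal S_1|=O(m\log n)$. Set aside the steps of $\mathcal S_1$. Also set aside every step with an arc on a cycle that contains an end of a step of $\mathcal S_1$, or the first or last site of an optimal block. These are $O(m\log n)$ steps.

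Let $t$ be another step with an early end $p\to q$. Since $t\notin\mathcal S_1$, both neighbouring arcs are earlier. So the cycle is $r\to p\to q\to w\to r$, with steps $s,t,s',u$ satisfying $s,s'<t<u$. Steps $s$ and $s'$ hit optimal blocks at $r$ and $w$, so they lie in $\mathcal S_1$.

Shift this cycle along the arcs of $t$, one position at a time. Because $t$ was not set aside, (F1) shifts the arcs of $s,t,s'$. The fourth arc is forced by $k\le4$, and belongs to $u$ by (F2). The $\ell_t$ shifts of $r\to p$ therefore lie in the core of one band of $\mathcal S_1$ before step $t$. By Lemma 1, step $t$ empties that core. This happens once per band, so $O(m\log n)$ steps have an early end. Lemma 2 finishes the proof. ∎

## 7 Related work, provenance and limitations

**Connections.** Lemma 1 is simpler than its counterpart in [1], because longest-first choices leave no damage between the two extreme positions. Lemma 10 is a combinatorial form of the uniqueness of path lifting for graph immersions [8].

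**Verification provenance.** All new results have written proofs, and no program was run. The numerical steps are the evaluations of powers displayed in Lemma 9 and Appendix B.4. The only external theorem used is the lower bound for $k=4$ from [2].

**Limitations.** We do not determine the exact exponent, which lies in $[0.6,0.65]$. The one-step inequality of Appendix A fails at exponent $0.648$, so a much better guarantee needs a different cost. The constant $61$ is not optimized, and we have no matching lower bound for $k\ge5$. The bad instances are synthetic.

## A The bound $n^{0.65}$ for every input

Put $\alpha=0.65$. Matches and common partitions extend to two multisets of words $\mathcal A,\mathcal B$, with every interval inside one word. The *cost* of a partition is $\sum|w|^\alpha$ over its blocks, and $\Phi(\mathcal A,\mathcal B)$ is the minimum cost.

For a finite $X\subset(0,1)$, let $E(X)$ be the sum of the $\alpha$-th powers of the lengths into which $X$ cuts $[0,1]$. Put
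$$\Delta(X,Y)=E(X\cup Y)-E(X)-E(Y).$$
Cutting an interval into parts $p,q$ costs $p^\alpha+q^\alpha-(p+q)^\alpha$, which is nonnegative and nondecreasing in $p$ and $q$. So adding a point to $X$ or $Y$ never increases $\Delta$. In particular $\Delta\le\Delta(\emptyset,\emptyset)=-1$.

We use two operations on partitions.

**Overlay.** Let $(I,J)$ be a match of length $\ell$. Suppose each of $I,J$ is a union of block intervals, and no block meets both. Let $X,Y$ be the cuts inside $I,J$, scaled to $(0,1)$. Cut both families of blocks at $X\cup Y$. Corresponding pieces spell the same word, so their intervals outside $I$ and $J$ form a match. This gives a common partition of what remains after deleting $I$ and $J$. The cost changes by $\ell^\alpha\Delta(X,Y)$.

**Detour.** For a block spelling $z$, add the word $z$ to both multisets, and match each interval of the block with the new word on the other side. The cost rises by $|z|^\alpha$.

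**Lemma 8 (Cancellation).** $\Phi(\mathcal A,\mathcal B)=\Phi(\mathcal A+w,\mathcal B+w)-|w|^\alpha$.

*Proof.* The inequality $\ge$ is clear. We prove $\le$ by induction on $|w|$. Take a cheapest partition of $(\mathcal A+w,\mathcal B+w)$. If the two added words form a block, delete it.

Otherwise the blocks meeting both added words spell words $z_1,\dots,z_r$, each shorter than $w$. Detour them and overlay the two copies of $w$. The cost changes by at most $\sum|z_i|^\alpha-|w|^\alpha$. By induction, removing the added words $z_i$ lowers $\Phi$ by $\sum|z_i|^\alpha$. ∎

**Lemma 9 (One step).** *Deleting a longest match, of length $\ell$, lowers $\Phi$ by at least $0.003\,\ell^\alpha$.*

*Proof.* Take a cheapest partition; its blocks have length at most $\ell$. Detour the blocks that meet both intervals $I,J$ of the match. Lemma 8 refunds this cost at the end. Scale to $\ell=1$, and let $X,Y$ be the cuts inside $I,J$. We cut at the ends of $I$ and $J$, and then overlay.

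Write $H(x)=x^\alpha+(1-x)^\alpha$ and $h=H(\frac12)=2^{0.35}<1.2746$. If $X=\emptyset$, then $I$ is a whole block interval and needs no cut. Otherwise let $u=\min X$ and $U=\max X$. Blocks have length at most $1$, so the two cuts cost at most $H(u)+H(U)-2$. Define $v,V$ from $Y$ in the same way.

If $X$ or $Y$ is empty, the total change is at most $2(h-1)-1<-0.4$. Otherwise, by monotonicity of $\Delta$, it is at most $\Gamma-4$, where
$$\Gamma=\Delta(\{u,U\},\{v,V\})+H(u)+H(U)+H(v)+H(V).$$
We show $\Gamma<3.997$, assuming $u\le v$ by symmetry.

*Disjoint case: $U\le v$.* Here
$$\Gamma=H(u)+H(V)+U^\alpha+(v-U)^\alpha+(1-v)^\alpha .$$
This is concave and invariant under reflection of $[0,1]$. So we may take $V=1-u$ and $v=1-U$, and then $u=U$, since $H$ increases on $[0,\frac12]$. We are left with the concave function
$$f(x)=4x^\alpha+2(1-x)^\alpha+(1-2x)^\alpha,\qquad 0\le x\le\tfrac12 .$$
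To five places, $(\frac38)^\alpha=0.52859$, $(\frac58)^\alpha=0.73675$ and $(\frac14)^\alpha=0.40613$. Hence $f(\frac38)<3.9941$ and $0<f'(\frac38)<0.021$. The tangent at $\frac38$ gives $f<3.997$.

*An estimate for the other cases.* We have $H''\le-\alpha(1-\alpha)2^{3-\alpha}<-1.12$, so $H(x)+H(x+\delta)\le2h-0.28\delta^2$. The tangent at $\frac12$ gives $\delta^\alpha\le0.224+0.829\delta$. Maximizing the resulting quadratic yields
$$H(x)+H(x+\delta)+h+(h-1)\delta^\alpha<3.94. \tag{1}$$
We also use $p^\alpha+q^\alpha\le h(p+q)^\alpha$.

*Nested case: $V\le U$.* Here
$$\Gamma=H(u)+H(U)-(U-u)^\alpha+\big[(v-u)^\alpha+(1-v)^\alpha\big]+\big[V^\alpha+(U-V)^\alpha\big].$$
The first bracket increases for $v\le\frac12$, and the second decreases for $V\ge\frac12$. So we may move both $v$ and $V$ to the point of $[v,V]$ nearest $\frac12$. Then $\Gamma$ is at most the left side of (1), with $\delta=U-u$.

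*Crossing case: $v\le U\le V$.* Put $p=v-u$, $q=U-v$, $r=V-U$ and $\delta=V-u$. Then
$$\Gamma=H(u)+H(V)+\big[U^\alpha+(1-v)^\alpha\big]+\big[p^\alpha+q^\alpha-(p+q)^\alpha\big]+\big[r^\alpha-(q+r)^\alpha\big].$$
The brackets are at most $h(1+q)^\alpha$, $(h-1)\delta^\alpha$ and $(1-q)^\alpha-1$. By the binomial series and concavity, the first and third bounds sum to at most
$$h+(h-1)\alpha q-\alpha(1-\alpha)q^2<h+0.04 .$$
So (1) gives $\Gamma<3.98$. ∎

*Proof of Theorem 4.* Apply $\Phi$ to the maximal unmarked substrings of $A$ and $B$. By concavity it starts at no more than $m^{1-\alpha}n^\alpha$. It stays nonnegative and falls by at least $0.003$ per step. ∎

## B Splices: where Greedy loses $n^{0.6}$

### B.1 Planning a run on blank strings

Let $A,B$ be two rows of blank cells. A *state* marks some cells and partitions the others into blocks. Each block has one interval in each row, and the two have equal length. Two blocks are *linked* in a row if their intervals are adjacent there. A state is *reduced* if no block immediately follows the same block in both rows.

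A *splice* uses four distinct blocks, with $Y$ following $X$ in $A$ and $X'$ following $Y'$ in $B$, or the same with the rows exchanged. Factor them into nonempty pieces, where equal names have equal lengths:
$$X=X^\circ C,\qquad Y=D\,C'\,Y^\circ,\qquad Y'=Y'^\circ C\,D,\qquad X'=C'X'^\circ .$$
Mark $CDC'$ inside $XY$ and inside $Y'X'$. These two intervals form the *window*. The seven pieces become blocks, arranged as follows:
$$\begin{aligned}A:&\quad X^\circ\,\blacksquare\,Y^\circ,&&Y'^\circ C\,D,&&C'X'^\circ,\\ B:&\quad Y'^\circ\,\blacksquare\,X'^\circ,&&X^\circ C,&&D\,C'\,Y^\circ .\end{aligned}\tag{2}$$
A reduced state stays reduced. By (2), a new double link would need $D$ to follow $C$ in $B$, or $C'$ to follow $D$ in $A$. Then $XY$ or $Y'X'$ would have been a double link already.

A *schedule* is a sequence of splices, starting from a reduced state without marks, such that

- **(S1)** each window is longer than the four blocks it uses, and
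- **(S2)** each window is shorter than the windows that created those blocks.

By (S2) we may number the splices by nonincreasing length, and splices of equal length commute. A block that is never used is *final*. The windows and final blocks partition both rows.

Let $\sim_0$ identify the two cells at each offset of each initial block. Let $\sim_t$ be generated by $\sim_{t-1}$ and the identification of corresponding cells of window $t$. Give each class of the last relation its own letter. The following hold after $t$ splices, by induction.

- **(I1)** Each class of $\sim_t$ has exactly two unmarked cells, and they are at the same offset of one block.
- **(I2)** If $K,K'$ are the classes of consecutive offsets of a block, then $K'$ is $K$ shifted right by one cell.

**Lemma 10 (No accidental matches).** *Suppose two intervals are cellwise equivalent under $\sim_t$ but not under $\sim_{t-1}$. Then under $\sim_{t-1}$ they are cellwise equivalent to corresponding parts of the two sides of window $t$.*

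*Proof.* Write $\approx$ for $\sim_{t-1}$, and let the intervals be $u_1\cdots u_r$ and $v_1\cdots v_r$. Let $x_1\cdots x_\ell$ and $y_1\cdots y_\ell$ be the sides of the window. These cells and their four outer neighbours lie in distinct $\approx$-classes. The splice only joins $x_i$ with $y_i$ for $1\le i\le\ell$. So, after exchanging the intervals if necessary, $u_h\approx x_i$ and $v_h\approx y_i$ for some $h,i$.

Suppose $h<r$. Since $D$ is nonempty, one of the pairs $x_ix_{i+1}$ and $y_iy_{i+1}$ lies inside a block, say the second. By (I2), $v_{h+1}\approx y_{i+1}$ and $u_{h+1}\not\approx y_{i+1}$. As $u_{h+1}\sim_tv_{h+1}$, we must have $i<\ell$ and $u_{h+1}\approx x_{i+1}$. Repeat this argument to the right and to the left. ∎

**Lemma 11 (Realization).** *On the strings defined by a schedule, every run of Greedy marks exactly the windows and the final blocks.*

*Proof.* Suppose Greedy has so far marked windows $1,\dots,t$ and some final blocks. Let $(I,J)$ be a longest unmarked match, and let $t'$ be least such that $I$ and $J$ are cellwise equivalent under $\sim_{t'}$. If window $t+1$ exists, it is available, so $(I,J)$ is at least as long as every remaining window.

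If $t'\le t$, then (I1) and reducedness put $(I,J)$ inside one current block. By maximality it is the whole block, and by (S1) that block is final.

If $t'>t$, Lemma 10 shows that $I$ and $J$ copy the two whole sides of window $t'$. So windows $t+1,\dots,t'$ have equal length. By (S2) they use different current blocks, and the classes involved are classes of $\sim_t$. By reducedness, the unmarked $A$-cells equivalent to the $B$-side of window $t'$ do not form an interval in that order. Hence (I1) forces $(I,J)$ to be window $t'$ itself. Renumber it as $t+1$ and continue. ∎

### B.2 Forgetting directions

Divide each row into $8N$ slots of length $s_0$, numbered from $0$. Initial block $i$ occupies slot $i$ of $A$ and slot $i\oplus1$ of $B$, where $\oplus1$ flips the last bit. This state is reduced. Reversing both rows and exchanging the rows generate a group of order four, which preserves the state and permutes its blocks freely.

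Take two links $X$–$Y$ and $X'$–$Y'$ whose blocks lie in four different orbits. The first has an image with $Y$ following $X$ in $A$, and the second has an image with $X'$ following $Y'$ in $B$. Splice these, and also perform the three images of this splice. The four splices use sixteen distinct blocks, and the group again acts freely on the result.

From now on we treat each orbit as a single block with two ends. Any two links on four distinct blocks can then be spliced, whatever their rows and directions. By (2), links change as follows.

- The *outer* end of $C$ is linked to $X^\circ$ and $Y'^\circ$, and that of $C'$ to $X'^\circ$ and $Y^\circ$. Their *inner* ends are linked to opposite ends of $D$.
- Links at the end of a used block that is away from the spliced link pass to its remainder $(\cdot)^\circ$.
- A second link at the spliced end of $X$ or $X'$ passes to the inner end of $C$ or $C'$, respectively. A second link at the spliced end of $Y$ or $Y'$ passes to $D$.

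### B.3 Five gadgets

We first use real *nominal* lengths. The splice $(X,Y;X',Y';c)$ has $|Y|=|Y'|=\ell$ and a window of length $\ell$, with
$$|C|=|C'|=|Y^\circ|=|Y'^\circ|=c,\qquad|D|=\ell-2c,\qquad|X^\circ|=|X|-c,\qquad|X'^\circ|=|X'|-c .$$
A *gadget* of scale $s$ is one of the following sets of blocks. Additional links are ignored.

| Gadget | Blocks and links |
|---|---|
| $\mathsf E(s)$ | two linked blocks of lengths $s,\ s$ |
| $\mathsf U(s)$ | two linked blocks of lengths $s/2,\ s$ |
| $\mathsf W(s)$ | a block of length $s$, with blocks of lengths $s,\ s$ at opposite ends |
| $\mathsf T(s)$ | a block of length $s/2$, with blocks of lengths $s,\ s/2$ at opposite ends |
| $\mathsf F(s)$ | a block of length $s/2$, with blocks of lengths $s,\ s/2$ at the same end |

**Lemma 12 (Reproduction).** *Up to scaling, two disjoint gadgets of the same kind can be turned into disjoint gadgets as follows:*
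$$\begin{aligned}
2\,\mathsf W(2)&\to2\,\mathsf U(2)+2\,\mathsf E(1)&&\text{(window }2),\\
2\,\mathsf T(4)&\to2\,\mathsf U(2)+\mathsf T(2)+\mathsf E(1)&&\text{(window }4),\\
2\,\mathsf F(6)&\to2\,\mathsf F(2)+\mathsf T(2)+\mathsf W(1)&&\text{(windows }6,3),\\
2\,\mathsf U(8)&\to\mathsf F(2)+\mathsf E(2)+\mathsf E(1)+\mathsf W(1)&&\text{(windows }8,3),\\
2\,\mathsf E(10)&\to\mathsf W(2)+2\,\mathsf U(2)+2\,\mathsf T(2)&&\text{(windows }10,6,4).
\end{aligned}$$

*Proof.* Name the blocks of the first gadget $X,Y,Z$ in the order of the table, omitting $Z$ for a pair. Use primes for the second gadget. Each rule starts with a splice $(X,Y;X',Y';c)$. Afterwards write $R=X^\circ$ and $S=Y'^\circ$ for the outer neighbours of $C$, and $R',S'$ for those of $C'$. Subscripts mark the new blocks of later splices.

*Rule $\mathsf W$.* Take $c=1$. Then $Z$–$R$ and $Z'$–$R'$ are copies of $\mathsf U(2)$, and $S$–$C$ and $S'$–$C'$ are copies of $\mathsf E(1)$. The block $D$ has nominal length $0$ and is discarded; it receives a positive length in B.4.

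*Rule $\mathsf T$.* Take $c=1$. Then $Z$–$R$ and $Z'$–$R'$ are copies of $\mathsf U(2)$. The path $S$–$C$–$D$ is $\mathsf T(2)$, and $S'$–$C'$ is $\mathsf E(1)$.

*Rule $\mathsf F$.* Take $c=2$, so $|R|=1$ and $|S|=|C|=|D|=2$. The block $Z$, of length $3$, is now at the inner end of $C$. Splice $(C,Z;C',Z';1)$. Then $C^\circ$ with $S,R$ is $\mathsf F(2)$, and so is its primed copy. The path $Z'^\circ$–$C_2$–$D$ is $\mathsf T(2)$, and $Z^\circ$–$C_2'$–$D_2$ is $\mathsf W(1)$.

*Rule $\mathsf U$.* Take $c=3$, so $|R|=1$, $|S|=|C|=3$ and $|D|=2$. Splice $(C,S;S',C';1)$, noting the order in the second link. Then $C_2'$ with $S'^\circ,S^\circ$ is $\mathsf F(2)$. The pairs $C^\circ$–$D$ and $D_2$–$R'$ are $\mathsf E(2)$ and $\mathsf E(1)$. The path $C'^\circ$–$C_2$–$R$ is $\mathsf W(1)$.

*Rule $\mathsf E$.* Take $c=4$, so $|R|=6$, $|S|=|C|=4$ and $|D|=2$. Splice $(C,R;C',R';2)$. Then $C^\circ$–$D$–$C'^\circ$ is $\mathsf W(2)$. The block $C_2$ has $R'^\circ$ at its outer end and $S,D_2$ at its inner end, and $|C_2|=|R'^\circ|=|D_2|=2$.

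Now splice $(C_2,S;C_2',S';1)$. The pairs $C_2^\circ$–$R'^\circ$ and $(C_2')^\circ$–$R^\circ$ are copies of $\mathsf U(2)$. The paths $S'^\circ$–$C_3$–$D_2$ and $S^\circ$–$C_3'$–$D_3$ are copies of $\mathsf T(2)$. ∎

### B.4 Counting and rounding

Give $\mathsf E,\mathsf U,\mathsf W,\mathsf T,\mathsf F$ the weights $125,100,182,138,137$. The *value* of a gadget of scale $s$ is its weight times $s^\beta$. For $\beta=0.6$ and $j=2,3,4,5,6,8$, the numbers $a_j=j^{-\beta}$ exceed
$$0.6597,\quad0.5172,\quad0.4352,\quad0.3807,\quad0.3412,\quad0.2871 .$$
With inputs of scale $1$, every rule strictly increases the value:

| Rule | Input | Output |
|---|---|---|
| $\mathsf W$ | $364$ | $200+250a_2>364.9$ |
| $\mathsf T$ | $276$ | $338a_2+125a_4>277.3$ |
| $\mathsf F$ | $274$ | $412a_3+182a_6>275.1$ |
| $\mathsf U$ | $200$ | $262a_4+307a_8>202.1$ |
| $\mathsf E$ | $250$ | $658a_5>250.4$ |

By continuity this remains true for some fixed $\beta>0.6$, which we now use.

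**Counting.** The initial blocks $4j+1,4j+2$, for $0\le j<N$, give $N$ disjoint gadgets $\mathsf E(s_0)$. Process the scales $s\ge(\log s_0)^2$ in decreasing order, treating $\mathsf W$ before $\mathsf U$. At each scale, pair up the gadgets of each kind and apply Lemma 12. Discard at most one gadget per kind.

All scales have the form $s_02^{-a}3^{-b}5^{-c}$ with integers $a,b,c\ge0$. The total value discarded is therefore $O(s_0^\beta)$, independently of $N$. For a large constant $N$, value at least $s_0^\beta$ survives. It is carried by $\Omega(s_0^\beta/(\log s_0)^{2\beta})$ gadgets. Each splice adds three blocks, so there are at least this many splices, up to a constant factor.

**Rounding.** Give each piece $C,C',D$ of nominal length $\lambda$ the actual length $\lceil\lambda\rceil+1$, except that $D$ gets length $5$ in rule $\mathsf W$.

Scales at least halve every two rules, so a block is shortened $O(\log s_0)$ times. Its actual length is therefore at least its nominal length minus $O(\log s_0)$. For large $s_0$ all remainders are nonempty.

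A block that is used exceeds its nominal length by less than $2$, while a window exceeds its own by at least $3$. This gives (S1).

From a splice to a later splice that depends on it, nominal window lengths fall by a constant factor, except from rule $\mathsf W$ to rule $\mathsf U$. In that case the first window exceeds the common nominal length by at least $7$, and the second by less than $6$. This gives (S2).

By Lemma 11 we obtain strings of length $8Ns_0$ with $m\le8N$ on which Greedy marks every window.

### B.5 Two letters suffice

The *heads* of a splice are the first letters of $Y^\circ$ and $X'^\circ$. The first letters of the initial blocks are also heads. A splice passes the first letters of $X,Y',Y,X'$ to $X^\circ,Y'^\circ,D,C'$. So each head begins its own final block, and by (I1) all heads are distinct.

Choose a bit $b_x$ for each letter $x$, so that the two heads of each splice get different bits, and so do the heads of initial blocks $i$ and $i+2$. Then the two letters following a window have different bits.

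The same holds for every block that is followed by unmarked cells in both rows. Initially its two followers have indices differing by $2$. In a splice, $C$ and $D$ inherit the following letters of $X$ and $Y'$, and $C'$ is followed by the two heads. Choose bits $b'_x$ in the same way for preceding letters.

Take distinct binary words $w_x$ of a common length $O(\log s_0)$ that start and end with $0$ and avoid $11$. Encode $x$ by
$$b_x\;w_x\;111\;w_x\;b'_x ,$$
and let $L$ be the length of a codeword. The word $111$ occurs only at the centres of codewords. Distinct codewords have common prefixes and suffixes shorter than $L/2$.

Suppose Greedy on the encoded strings has so far followed a run on the original strings, and a window remains. Let $\ell\ge3$ be the length of a longest unmarked original match. A longest binary match has length at least $\ell L$. It contains $111$, so its two intervals are aligned in the same way with the codewords.

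It therefore encodes an original match, with an overhang shorter than $L/2$ at each end. That original match has length $\ell$, so it is a window or a final block by Lemma 11. By the choice of bits both overhangs are empty. By induction, Greedy marks the encoding of every window.

The binary strings have length $O(s_0\log s_0)$, and $m\le8N$. Choosing $s_0=\Theta(n/\log n)$ gives $G=\Omega(n^\beta/(\log n)^{3\beta})=\Omega(n^{0.6})$. This proves Theorem 5. ∎
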